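\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Convex order preserving quantization of martingales and {\em ARCH} models at a nearly optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate an $\R^d$-valued martingale with $n$ time steps by an adapted process which takes at most $N$ values at each time and whose marginals increase in the convex order. For the Euler scheme of a diffusion with Lipschitz coefficient, Jourdain and Pag\`es obtained a strong error of order $\sqrt n\,N^{-1/d}$. Under a moment assumption only, we replace $\sqrt n$ by a power of $\log(1+\min(n,N))$, and by a constant when $n\le N^{1/d}$. Hence, up to a logarithmic factor, a convex ordered sequence of probability measures of any length can be quantized at the rate of a single measure while remaining ordered. We also show that the factor $\sqrt n$ is sharp, for $n\le N^{1/d}$, among schemes which are martingales jointly with the original process.
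\end{abstract}

\section{Introduction}

Two probability measures $\mu,\nu$ on $\R^d$ with finite first moment satisfy $\mu\le_{cvx}\nu$ when $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for every convex function $\varphi:\R^d\to\R$. Strassen's theorem~\cite{Str} identifies the sequences $\mu_0\le_{cvx}\dots\le_{cvx}\mu_n$ with the sequences of marginals of martingales $(X_k)_{k=0:n}$.

We study how well such a sequence can be approximated by measures $\widehat\mu_0\le_{cvx}\dots\le_{cvx}\widehat\mu_n$ having at most $N$ atoms each. The question arises when a Martingale Optimal Transport problem~\cite{BHP} is reduced to a linear program, since this program is feasible only if the discretized marginals are ordered. By Zador's theorem, no rate better than $N^{-1/d}$ holds in general, even for one measure. The issue is how much is lost as $n$ grows.

In dimension one nothing is lost: Baker's quantization~\cite{Bak} and dual quantization on a fixed grid~\cite{PaWi} preserve the convex order. In higher dimension, Alfonsi, Corbetta and Jourdain~\cite{ACJ} restore the order by successive Wasserstein projections, and iterating their estimate gives an error of order $nN^{-1/d}$. Massa and Siorpaes~\cite{MaSi} condition on a quantization of the whole past, so that the supports grow exponentially with time. The combination of primal and dual quantization in~\cite{JP2} is limited to two marginals. Lattice trees~\cite{COA} and adapted functional quantization~\cite{HeYu} address other questions, namely weak errors for diffusions and budgets on the number of paths.

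The closest work is that of Jourdain and Pag\`es~\cite{JP}. They consider {\em ARCH} models
\begin{equation}\label{eq:ARCH}
X_{k+1}=X_k+\vartheta_k(X_k)Z_{k+1},\quad k=0:n-1,
\end{equation}
with Lipschitz coefficients, and insert a dual quantization after each transition. For the Euler scheme of a diffusion, their Theorem~2.1 gives a bound of order $\sqrt n\,N^{-1/d}$ on $\max_k\|\widehat X_k-X_k\|_2$. We know of no better bound for this problem when $d\ge2$.

We prove that, for {\em every} martingale with $X_n\in L^{2+\eta}$, there is an adapted process $(\widehat X_k)_{k=0:n}$ with at most $N$ values at each time such that
\begin{equation}\label{eq:weak}
\E\big(\widehat X_{k+1}\,|\,\widehat X_k\big)=\widehat X_k,\quad k=0:n-1,
\end{equation}
and
\[
\max_{k=0:n}\|\widehat X_k-X_k\|_2\le C_{d,\eta}\,\|X_n\|_{2+\eta}\,N^{-1/d}\,\min\Big\{1+nN^{-1/d},\ \log^{\kappa_d}(1+n\wedge N)\Big\}.
\]
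Property~\eqref{eq:weak} gives the convex ordering of the marginals. It is weaker than the property of the scheme of~\cite{JP}, which is a martingale in the same filtration as $X$. This relaxation is necessary: with the stronger property, the error for Brownian motion is at least of order $\sqrt{n\wedge N^{1/d}}\,N^{-1/d}$.

Section~\ref{sec:scheme} presents the scheme and its error estimates. They rely on a deterministic multiscale potential, built in Section~\ref{sec:pot}. Section~\ref{sec:euler} deals with the Euler scheme and with the lower bound just mentioned. The classical results that we use are stated in Appendix~\ref{app}.

\medskip
\noindent{\sc Definitions and notations.}

\noindent$\bullet$ $|\cdot|$ and $|\cdot|_\infty$ are the Euclidean and supremum norms, and $B(0,T)$ is the closed Euclidean ball.

\noindent$\bullet$ $\mathcal W_p$ is the Wasserstein distance of order $p$.

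\noindent$\bullet$ If $X\sim\mu$, then $\sigma_p(X)=\sigma_p(\mu)=\min_{a\in\R^d}\|X-a\|_p$.

\noindent$\bullet$ For random vectors, ${\rm Cov}(P,X|S)=\E(P\cdot X|S)-\E(P|S)\cdot\E(X|S)$ and ${\rm Var}(X|S)={\rm Cov}(X,X|S)$.

\noindent$\bullet$ In Section~\ref{sec:scheme}, $C$ is a constant which depends only on $(d,p,\eta)$ and may change from line to line.

\section{Quantized approximation scheme of a martingale}\label{sec:scheme}

\subsection{The quantized scheme}

Let $(X_k)_{k=0:n}$ be an $\R^d$-valued $(\mathcal F_k)$-martingale. Let $(U_k)_{k=0:n}$ be i.i.d., uniform on $[0,1]$ and independent of $\mathcal F_n$, and set $\mathcal G_k=\mathcal F_k\vee\sigma(U_0,\dots,U_k)$. Every $(\mathcal F_k)$-martingale is a $(\mathcal G_k)$-martingale.

A {\em scheme of size $N$} is a $(\mathcal G_k)$-adapted sequence of {\em states} $(S_k)_{k=0:n}$, each taking a.s.\ at most $N$ values. The associated approximation is
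\begin{equation}\label{eq:scheme}
\widehat X_n=\E(X_n|S_n),\qquad \widehat X_k=\E(\widehat X_{k+1}|S_k),\quad k=0:n-1.
\end{equation}
This is the backward recursion of a quantization tree~\cite{BaPa}. Whatever the states, $\widehat X_k$ takes at most $N$ values and~\eqref{eq:weak} holds, so that
\[
\widehat X_0\le_{cvx}\widehat X_1\le_{cvx}\dots\le_{cvx}\widehat X_n\le_{cvx}X_n .
\]
Moreover, the Markov chain started from the law of $\widehat X_0$ with transitions $\P(\widehat X_{k+1}=\cdot\,|\widehat X_k=\cdot)$ is a martingale whose consecutive pairs are distributed like the $(\widehat X_k,\widehat X_{k+1})$. All the work lies in the choice of the states.

\subsection{Error estimates}

\begin{Thm}\label{thm:main}
There is an exponent $\kappa_d$, depending only on $d$, with the following property. Let $p\ge1$, $\eta>0$, $n,N\ge1$, and let $(X_k)_{k=0:n}$ be an $\R^d$-valued martingale with $\sigma:=\sigma_{p+\eta}(X_n)<\infty$.

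\smallskip
\noindent$(a)$ {\em Pathwise estimate.} There is a scheme of size $N$ such that
\[
\Big\|\max_{k=0:n}|\widehat X_k-X_k|\Big\|_p\le C\sigma\,N^{-1/d}\log^{\kappa_d}(1+n).
\]
$(b)$ {\em Estimate uniform in $n$.} There is a scheme of size $N$ such that
\[
\max_{k=0:n}\|\widehat X_k-X_k\|_p\le C\sigma\,N^{-1/d}\log^{\kappa_d}(1+N).
\]
$(c)$ {\em Estimate without logarithm.} If $p=2$, there is a scheme of size $N$ such that
\[
\|\widehat X_k-X_k\|_2\le C\sigma\big(N^{-1/d}+(n-k)N^{-2/d}\big),\quad k=0:n.
\]
\end{Thm}

\begin{Cor}\label{cor}
Let $\mu_0\le_{cvx}\dots\le_{cvx}\mu_n$ with $\sigma:=\sigma_{p+\eta}(\mu_n)<\infty$. There are probability measures $\widehat\mu_0\le_{cvx}\dots\le_{cvx}\widehat\mu_n$, dominated by $\mu_n$ and with at most $N$ atoms each, such that
\[
\max_{k=0:n}\mathcal W_p(\widehat\mu_k,\mu_k)\le C\sigma N^{-1/d}\log^{\kappa_d}(1+n\wedge N).
\]
When $p=2$, the right-hand side may be replaced by $C\sigma(N^{-1/d}+nN^{-2/d})$, or by $(C\sigma+\mathcal L)N^{-1/d}$ where $\mathcal L=\sum_{k<n}\mathcal W_2(\mu_k,\mu_{k+1})$.
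\end{Cor}

\begin{Remark}\rm
$\bullet$ Neither the Markov property nor any regularity or ellipticity is assumed. For~\eqref{eq:ARCH}, Borel coefficients with linear growth suffice when $X_0$ and the noise lie in $L^{p+\eta}$.

\noindent$\bullet$ By Zador's theorem, the exponent $1/d$ is optimal, and $(c)$ has the optimal order when $n\le N^{1/d}$. We do not know whether the logarithm can be removed for all $n$. We have not tried to optimize $\kappa_d$.

\noindent$\bullet$ Unlike the scheme of~\cite{JP}, our states come from fixed point theorems, and we make no claim about the cost of computing them.
\end{Remark}

\noindent{\bf Proof of Corollary~\ref{cor}.} Apply the theorem to a martingale with marginals $\mu_k$. For the last bound, set $k_0=0$ and let $k_{i+1}$ be the first $k>k_i$, if any, with $\mathcal W_2(\mu_{k_i},\mu_k)>\mathcal LN^{-1/d}$. There are at most $N^{1/d}$ such steps. Apply $(c)$ along $(k_i)$ and keep $\widehat\mu_k$ constant between these times.\cqfd

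\subsection{Quantizers which are nearly stationary in both directions}

Optimal Voronoi quantizers satisfy $\E(X|\widetilde X)=\widetilde X$, and dual quantizers satisfy $\E(\widetilde X|X)=X$. Claim $(c)$ holds because the first identity can be combined with the second one up to a second order error.

\begin{Lem}\label{lem:two}
Let $X\in L^{2+\eta}_{\R^d}$ and let $U$ be uniform on $[0,1]$ and independent of $X$. For every $N\ge1$ there is a function $S$ of $(X,U)$, with at most $N$ values, such that $\widetilde X=\E(X|S)$ satisfies
\[
\big\|\E(\widetilde X|X)-X\big\|_2\le C\sigma_{2+\eta}(X)N^{-2/d},\qquad\|\widetilde X-X\|_2\le C\sigma_{2+\eta}(X)N^{-1/d}.
\]
\end{Lem}

\noindent{\bf Proof.} We may assume that $\|X\|_{2+\eta}\le1$. The first estimate implies the second, because $\|\widetilde X-X\|_2^2=\E\big[X\cdot(X-\E(\widetilde X|X))\big]$. It thus suffices to obtain, for each $\eps\in(0,1]$, the bound $\|\E(\widetilde X|X)-X\|_2\le 10\eps^2$ with $C\eps^{-d}$ values (for small $N$, take $S$ constant).

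Choose $f$ with finite range such that $X'=\E(X|f(X))$ satisfies $\|X-X'\|_2\le\eps^2$. If $S$ is a function of $(X',U)$, then $\widetilde X=\E(X'|S)$ and $\E(\widetilde X|X)=\E(\widetilde X|X')$. So we may assume that $X$ takes finitely many values, and aim at the bound $9\eps^2$.

\smallskip
\noindent{\sc Step 1} ({\em One test variable}). Given $P$, we quantize a weighted sum of $X$ and $P$, as in Minty's parametrization of monotone sets~\cite{Min}. Let $\alpha=\frac2{2+\eta}$, $\gamma=\frac{1-\alpha}2$ and $h(x,y)=1+|x|^{1/\alpha}+|y|$. Let $a^*$ be the smallest integer $a\ge0$ with $\eps2^{\gamma a}\ge1$. For $a=0:a^*$, let $\Gamma_a$ be a maximal $\eps2^{\gamma a}$-separated subset of $B(0,4)$. It has at most $(10\eps^{-1}2^{-\gamma a})^d$ points. The open sets $O_\infty=\{h>2^{a^*}\}$ and
\[
O_{a,z}=\big\{(x,y):\ 2^{a-1}<h(x,y)<2^{a+1},\ |2^{-\alpha a}x+2^{-a}y-z|<\eps2^{\gamma a}\big\},\quad a=0:a^*,\ z\in\Gamma_a,
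\]
cover $\R^d\times\R^d$, and there are at most $C\eps^{-d}$ of them. Let $(\chi_s)$ be a continuous partition of unity subordinate to this cover.

Let $\mathcal B$ be the unit ball of the finite dimensional space $L^2_{\R^d}(\sigma(X))$. For $P\in\mathcal B$, use $U$ to draw $S$ with $\P(S=s|X)=\chi_s(X,P)$, and set $T(P)=X-\E(\widetilde X|X)$. Write $h$ for $h(X,P)$, so that $\|h\|_2\le3$. On $\{S=(a,z)\}$,
\[
{\rm Cov}(P,X|S)\le\tfrac14\,2^{(1+\alpha)a}\,{\rm Var}\big(2^{-\alpha a}X+2^{-a}P\,|\,S\big)\le4^{a-1}\eps^2\le\eps^2\,\E(h^2|S).
\]
On $\{S=\infty\}$ one has $|P|\le h$ and $|X|\le h^{1-2\gamma}\le\eps^2h$, and the Cauchy--Schwarz inequality gives the same bound. Therefore
\begin{equation}\label{eq:PT}
\E[P\cdot T(P)]=\E[P\cdot(X-\widetilde X)]=\E\,{\rm Cov}(P,X|S)\le9\eps^2 .
\end{equation}

\noindent{\sc Step 2} ({\em Fixed point}). One has $T(P)=X-\sum_s\chi_s(X,P)\,\E(X|S=s)$. This is continuous in $P$, since $\E(X|S=s)$ is bounded and $\chi_s(X,P)=0$ when $\P(S=s)=0$. By Brouwer's theorem, $P\mapsto T(P)/\max(\|T(P)\|_2,\eps^2)$ has a fixed point in $\mathcal B$. At this point, either $\|T(P)\|_2\le\eps^2$, or $\|T(P)\|_2=\E[P\cdot T(P)]\le9\eps^2$ by~\eqref{eq:PT}.\cqfd

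\noindent{\bf Proof of Theorem~\ref{thm:main}$(c)$.} Let $S_k$ and $\widetilde X_k$ be given by the lemma applied to $(X_k,U_k)$, and note that $\sigma_{2+\eta}(X_k)\le\sigma$. Then $\widehat X_n=\widetilde X_n$. Since $\widetilde X_k=\E(X_{k+1}|S_k)$ and $U_{k+1}$ is independent of $(X_{k+1},S_k)$,
\[
\widehat X_k-\widetilde X_k=\E\big(\widehat X_{k+1}-\widetilde X_{k+1}\,|\,S_k\big)+\E\big(\E(\widetilde X_{k+1}|X_{k+1})-X_{k+1}\,|\,S_k\big).
\]
Hence $\|\widehat X_k-\widetilde X_k\|_2\le C\sigma(n-k)N^{-2/d}$, while $\|\widetilde X_k-X_k\|_2\le C\sigma N^{-1/d}$.\cqfd

\subsection{Proof of the logarithmic estimates}

The state will now consist of a spatial cell and of an auxiliary lattice point $P_k$, which serves as a dual variable for the recursion~\eqref{eq:scheme}. This variable is pushed in the direction of the error whenever the error is too large. To keep the number of states small, different values of $P_k$ in the same cell have to be merged, and the error turns out to be governed by the total distance covered in these merges. The next proposition, proved in Section~\ref{sec:pot}, provides a potential whose decrease pays for this distance.

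\begin{Pro}\label{pro:pot}
There is a constant $c_d$ with the following property. For every integer $H\ge2$, there are $L,M\in[1,(2\log_2H)^{c_d}]$ and an $L$-Lipschitz function $\psi:\R^d\to\R$, minimal at $0$, such that every subset of $\Z^d\cap[-H,H]^d$ with more than $M$ elements contains two points $y\ne y'$ for which
\begin{equation}\label{eq:pot}
\psi(x)+2|x-y|+3L\sqrt d<(1-\lambda)\psi(y)+\lambda\psi(y')
\end{equation}
for some $\lambda\in(0,1)$ and $x=(1-\lambda)y+\lambda y'$.
\end{Pro}

\noindent{\bf Proof of Theorem~\ref{thm:main}$(a)$.} We may assume that $\|X_n\|_{p+\eta}\le1$ and, replacing $(p,\eta)$ by $(p+\frac\eta2,\frac\eta2)$ if necessary, that $p>1$. Set $p'=p+\frac\eta2$ and $\beta=(p+\eta)/p'>1$, and define $\theta\in(0,1)$ by $\frac1p=\theta+\frac{1-\theta}{p'}$. Let $Q=\lceil3\sqrt d\,(n+1)^{2/\theta}\rceil$, and let $\psi,L,M$ be given by Proposition~\ref{pro:pot} with $H=nQ$. Thus $L,M\le C\log^{c_d}(1+n)$. Fix $\eps\in(0,1]$.

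\smallskip
\noindent{\sc Step 1} ({\em Truncation and cells}). Let $T=((n+1)/\eps)^{p/\eta}$ and consider the bounded martingales
\[
Y_k=\E\big(X_n\mathbf 1_{\{|X_n|\le T\}}|\mathcal F_k\big),\qquad R_k=\eps\,\E\big((1+|Y_n|)^\beta|\mathcal F_k\big).
\]
By the inequalities of Markov, Jensen and Doob,
\begin{equation}\label{eq:R}
\|X_n-Y_n\|_p\le\frac\eps{n+1},\qquad\eps(1+|Y_k|)^\beta\le R_k\le\eps(1+T)^\beta,\qquad\big\|\max_kR_k\big\|_{p'}\le C\eps .
\end{equation}
Let $b=1+\frac1{2L}$, let $a_k\ge0$ be the integer such that $\eps b^{a_k}\le R_k<\eps b^{a_k+1}$, and set $\rho_k=\eps b^{a_k}$. On $\{a_k=a\}$ one has $|Y_k|\le2b^{a/\beta}$. On this event, let $\xi_k$ be a nearest neighbour of $Y_k$ in a fixed maximal $\eps b^a$-separated subset of $B(0,2b^{a/\beta})$. Then
\begin{equation}\label{eq:cell}
|Y_k-\xi_k|\le\rho_k,\qquad0\le R_k-\rho_k\le\frac{\rho_k}{2L}.
\end{equation}
The {\em cell} $V_k=(a_k,\xi_k)$ takes its values in a finite set $\mathcal V$ with
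\begin{equation}\label{eq:card}
{\rm card}\,\mathcal V\le\sum_{a\ge0:\ b^a\le(1+T)^\beta}\big(1+4\eps^{-1}b^{-a(1-1/\beta)}\big)^d\le CL\log(1+n)\,\eps^{-d}.
\end{equation}

\noindent{\sc Step 2} ({\em Choice of the states}). Let $\Z_k=\Z^d\cap[-kQ,kQ]^d$ and $\mathcal S_k=\mathcal V\times\Z_k$. Consider the following parameters:
\begin{itemize}
\item functions $f_k:\mathcal S_k\to B(0,T)$, for $k=0:n$;
\item functions $g_k:\mathcal S_k\to B(0,Q)$, for $k=0:n-1$;
\item Markov kernels $\mathcal K_k$ from $\mathcal S_{k-1}\times\mathcal V$ to $\Z_k$, for $k=1:n$.
\end{itemize}
They define adapted states $S_k=(V_k,P_k)$, where $P_0=0$ and $P_k$ is drawn from $\mathcal K_k(S_{k-1},V_k;\cdot)$ by means of $U_k$. Set $\widehat Y_k=f_k(S_k)$, $\widehat Y_{n+1}=Y_n$, $G_k=g_k(S_k)$ and, for $k=1:n$,
\[
\widetilde P_k=P_{k-1}+G_{k-1}\in[-kQ,kQ]^d,\qquad\Delta_k=P_k-\widetilde P_k,\qquad B_k=\E(\Delta_k|S_k).
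\]
To each parameter we attach a criterion:
\begin{align*}
\text{to }f_k:&\quad\E|\widehat Y_k-\widehat Y_{k+1}|^2,\\
\text{to }g_k:&\quad\E\big[5L\rho_k|G_k|-G_k\cdot(\widehat Y_k-\xi_k)\big],\\
\text{to }\mathcal K_k:&\quad\E\big[\rho_k\big(\psi(P_k)+|\Delta_k|+4L|B_k|\big)\big].
\end{align*}
Since $\E[\rho_k|B_k|]=\sum_{s\in\mathcal S_k}|\E[\rho_k\Delta_k\mathbf 1_{\{S_k=s\}}]|$, each criterion is jointly continuous in all the parameters and convex in its own. By the equilibrium theorem of Appendix~\ref{app}, we can choose the parameters so that each minimizes its criterion when the others are kept fixed. We do so from now on. (Fixed points are used in a similar spirit in deterministic calibration~\cite{KaFo}.)

The optimality of $f_k$ means that $\widehat Y_k=\E(\widehat Y_{k+1}|S_k)$, so $\widehat Y$ is the approximation~\eqref{eq:scheme} of $Y$. Set
\[
e_k=\widehat Y_k-Y_k,\qquad D_k=\big(|\widehat Y_k-\xi_k|-5L\rho_k\big)^+,\qquad D=\sum_{k=0}^nD_k.
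\]
By~\eqref{eq:cell}, $D_n=0$. The minimal value of the criterion of $g_k$ is $-Q\,\E D_k$. Using~\eqref{eq:cell} again, we get
\begin{equation}\label{eq:G}
\E[G_k\cdot e_k]\ge Q\,\E D_k+4L\,\E[\rho_k|G_k|],\quad k=0:n-1.
\end{equation}

\noindent{\sc Step 3} ({\em Optimality of the kernels}). Comparing $\mathcal K_k$ with the kernel which rounds $\widetilde P_k$ to a nearest point of $\Z_k$ gives
\begin{equation}\label{eq:round}
\E\big[\rho_k(\psi(P_k)+|\Delta_k|)\big]\le\E\big[\rho_k(\psi(\widetilde P_k)+3L\sqrt d)\big].
\end{equation}
Next, let $(v,y)$ and $(v,y')$ be values of $S_k$ with positive probability, and let $B,B'$ be the corresponding values of $B_k$. Let $\lambda\in[0,1)$, $x=(1-\lambda)y+\lambda y'$ and $z\in\Z_k$. Redirect to $(v,z)$ a constant fraction of all the transitions leading to $(v,y)$, and a constant fraction of those leading to $(v,y')$, with respective total probabilities $(1-\lambda)\omega$ and $\lambda\omega$ for a small $\omega>0$. The criterion of $\mathcal K_k$ cannot decrease. Bounding its variation by the triangle inequality, and dividing by $\omega$ and by the value of $\rho_k$ on $v$, we obtain
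\begin{align*}
0\le{}&\psi(z)-(1-\lambda)\psi(y)-\lambda\psi(y')+(1-\lambda)|z-y|+\lambda|z-y'|\\
&+4L\big(|(1-\lambda)B+\lambda B'+z-x|-(1-\lambda)|B|-\lambda|B'|\big).
\end{align*}
First take $\lambda=0$ and $z$ nearest to $y-B=\E(\widetilde P_k|S_k=(v,y))$. This yields $0\le2L(|B|+\frac{\sqrt d}2)+4L(\frac{\sqrt d}2-|B|)$, that is
\begin{equation}\label{eq:B}
|B_k|\le\tfrac32\sqrt d\quad\text{a.s.}
\end{equation}
Then take any $\lambda\in(0,1)$ and $z$ nearest to $x$. Since $(1-\lambda)|x-y|+\lambda|x-y'|\le2|x-y|$, we find that~\eqref{eq:pot} fails. By Proposition~\ref{pro:pot}, $P_k$ takes at most $M$ values in each cell. By~\eqref{eq:card}, $S_k$ therefore takes at most $N_0\eps^{-d}$ values, where $N_0=CML\log(1+n)$.

\smallskip
\noindent{\sc Step 4} ({\em Total displacement}). By~\eqref{eq:round}, \eqref{eq:cell} and the Lipschitz property of $\psi$,
\[
\E\big[R_k(\psi(P_k)-\psi(\widetilde P_k))\big]\le-\tfrac12\E[\rho_k|\Delta_k|]+CL\eps .
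\]
As $R$ is a martingale, $\widetilde P_k$ is $\mathcal G_{k-1}$-measurable and $R_{k-1}\le2\rho_{k-1}$,
\[
\E[R_k\psi(\widetilde P_k)]=\E[R_{k-1}\psi(\widetilde P_k)]\le\E[R_{k-1}\psi(P_{k-1})]+2L\,\E[\rho_{k-1}|G_{k-1}|].
\]
We add these inequalities over $k=1:n$. Since $\E[R_n\psi(P_n)]\ge\psi(0)\E R_n=\E[R_0\psi(P_0)]$, we get
\begin{equation}\label{eq:disp}
\sum_{k=1}^n\E[\rho_k|\Delta_k|]\le4L\sum_{k=0}^{n-1}\E[\rho_k|G_k|]+CLn\eps .
\end{equation}

\noindent{\sc Step 5} ({\em Duality}). The vector $\widetilde P_k$ is a function of $S_{k-1}$, and $\E(e_k-e_{k-1}|S_{k-1})=0$. Hence
\[
\E[P_k\cdot e_k]-\E[P_{k-1}\cdot e_{k-1}]=\E[G_{k-1}\cdot e_{k-1}]+\E[\Delta_k\cdot e_k].
\]
Since $P_0=0$ and $\E(e_n|S_n)=0$, the left-hand sides sum to zero, so
\begin{equation}\label{eq:dual}
\sum_{k=0}^{n-1}\E[G_k\cdot e_k]=-\sum_{k=1}^n\E[\Delta_k\cdot e_k].
\end{equation}
As $\widehat Y_k-\xi_k$ is a function of $S_k$, it follows from~\eqref{eq:B} and~\eqref{eq:cell} that
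\[
-\E[\Delta_k\cdot e_k]=-\E[B_k\cdot(\widehat Y_k-\xi_k)]-\E[\Delta_k\cdot(\xi_k-Y_k)]\le\tfrac32\sqrt d\,\E D_k+CL\eps+\E[\rho_k|\Delta_k|].
\]
Insert this bound, \eqref{eq:disp} and~\eqref{eq:G} in~\eqref{eq:dual}. The terms $\E[\rho_k|G_k|]$ cancel and $Q\ge3\sqrt d$, so that
\[
\E D\le CLn\eps/Q .
\]

\noindent{\sc Step 6} ({\em Conclusion}). With $e_{n+1}=0$, one has $e_k=\E(e_{k+1}|S_k)+\E(Y_k|S_k)-Y_k$, whence $\|e_k\|_{p'}\le\|e_{k+1}\|_{p'}+2\|\rho_k\|_{p'}$. Since $D_k\le|e_k|$, this gives $\|D\|_{p'}\le C(n+1)^2\eps$. By H\"older's inequality and the choice of $Q$,
\[
\|D\|_p\le\|D\|_1^\theta\,\|D\|_{p'}^{1-\theta}\le CL(n+1)^2Q^{-\theta}\eps\le CL\eps .
\]
As $\max_k|e_k|\le D+6L\max_kR_k$, we get $\|\max_k|e_k|\|_p\le CL\eps$. Now define $\widehat X$ by~\eqref{eq:scheme} with the same states. By~\eqref{eq:R}, both $\|\widehat X_k-\widehat Y_k\|_p$ and $\|X_k-Y_k\|_p$ are at most $\eps/(n+1)$. Thus
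\[
\Big\|\max_k|\widehat X_k-X_k|\Big\|_p\le CL\eps .
\]
If $N\ge N_0$, take $\eps=(N_0/N)^{1/d}$. Otherwise take constant states, for which the error is at most $C$ by Doob's inequality. In both cases the error is at most $CLN_0^{1/d}N^{-1/d}$, which proves $(a)$ with $\kappa_d=3c_d+1$.\cqfd

\noindent{\bf Proof of Theorem~\ref{thm:main}$(b)$.} Assume again that $p>1$ and $\|X_n\|_{p+\eta}\le1$. Set $k_0=0$ and let $k_{i+1}$ be the first $k>k_i$ such that $k=n$ or $\|X_k-X_{k_i}\|_p>N^{-1/d}$. By~\eqref{eq:Burk}, time $n$ is reached after at most $CN^{(p\vee2)/d}$ steps. Apply $(a)$ to the martingale $(X_{k_i})_i$ and set $S_k=S_{k_i}$ for $k_i\le k<k_{i+1}$. For such $k$, one has $\widehat X_k=\widehat X_{k_i}$ and $\|X_k-X_{k_i}\|_p\le N^{-1/d}$.\cqfd

\section{A multiscale potential}\label{sec:pot}

This section proves Proposition~\ref{pro:pot}. Like Takagi's function~\cite{Tak}, $\psi$ is built from distances to finer and finer lattices. In order to treat all directions at once, the coordinates receive very different weights, and take the heaviest weight in turn.

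\subsection{Construction}

Let
\[
m=\lceil\log_2H\rceil,\qquad\Lambda=32d(m+1),\qquad K=\Lambda^{d+1},\qquad L=2(m+1)\Lambda^d,
\]
so that $K^m>4H$ and $L\le K$. For $t\in\R$, let $\tau_b(t)={\rm dist}(t,K^b\Z)$. This function is $1$-Lipschitz, concave between consecutive zeros, and non-decreasing in the integer $b$.

The integers $\ell=0:m$ are called {\em levels} and the integers $i=1:d$ are called {\em ranks}. A {\em schedule} is a sequence $r=(r_\ell)_{\ell=0:m}$ in $\{0,\dots,d\}$ with $r_m=d$. Rank $i$ is {\em renewed} at level $\ell$ if $r_\ell\ge i$. Let
\[
b_\ell(i)=\min\{h\ge\ell:r_h\ge i\},\qquad\nu_\ell(i)={\rm card}\{h\ge\ell:r_h\ge i\}.
\]
At level $\ell$ we assign a coordinate $\pi_\ell(i)$ to each rank, by downward induction on $i$. The set
\[
I_\ell(i)=\{1,\dots,d\}\setminus\{\pi_\ell(i+1),\dots,\pi_\ell(d)\}
\]
has $i$ elements, and $\pi_\ell(i)$ is the one whose position in increasing order is congruent to $\nu_\ell(i)$ modulo~$i$. Finally,
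\[
F_\ell(r,x)=\Lambda^{r_\ell}K^{\ell+2}+\sum_{i=1}^d\Lambda^i\,\tau_{b_\ell(i)}\big(x_{\pi_\ell(i)}\big),\qquad\psi(x)=\min_r\sum_{\ell=0}^mF_\ell(r,x).
\]
The function $\psi$ is $L$-Lipschitz, and it is minimal at $0$ since all the $\tau_b$ vanish there. We will often use two facts which follow from the definitions.
\begin{description}
\item[(F1)] $F_\ell(r,\cdot)$ depends only on $r_\ell,\dots,r_m$. If rank $i$ is not renewed at level $\ell$, then $b_\ell(i)=b_{\ell+1}(i)$ and $\pi_\ell(i)=\pi_{\ell+1}(i)$.
\item[(F2)] The constant term and the renewed ranks contribute at most $\Lambda^{r_\ell}(K^{\ell+2}+K^\ell)$ to $F_\ell(r,x)$. If $r_h=i$ for all $h\le\ell$, these contributions to $F_0,\dots,F_\ell$ add up to at most $2\Lambda^iK^{\ell+2}$.
\end{description}

\begin{Lem}\label{lem:opt}
Let $r$ attain the minimum defining $\psi(y)$, and let $A_\ell(i)=\tau_{b_\ell(i)}(y_{\pi_\ell(i)})$.

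\noindent$(i)$ For all $\ell$ and $i$, $A_\ell(i)\le K^{\ell+3}$.

\noindent$(ii)$ If $\ell<m$ and $r_\ell=i\ge1$, then $A_{\ell+1}(i)\ge K^{\ell+2}/2$.
\end{Lem}

\noindent{\bf Proof.} $(i)$ Replace $r_h$ by $d$ for all $h\le\ell$. By optimality, (F1) and (F2), $A_\ell(i)\le F_\ell(r,y)\le2\Lambda^dK^{\ell+2}\le K^{\ell+3}$.

\noindent$(ii)$ Replace $r_\ell$ by $i-1$, and $r_h$ by $d$ for all $h<\ell$. The levels above $\ell$ are unchanged, and so are the terms of rank greater than $i$ at level $\ell$. Optimality gives
\[
\Lambda^iK^{\ell+2}\le\Lambda^iA_{\ell+1}(i)+2\Lambda^{i-1}K^{\ell+2}+2\Lambda^dK^{\ell+1},
\]
and each of the last two terms is at most $\Lambda^iK^{\ell+2}/4$.\cqfd

\subsection{Proof of Proposition~\ref{pro:pot}}

\noindent{\sc Step 1} ({\em Codes}). For each $y\in\Z^d\cap[-H,H]^d$, fix an optimal schedule $r$. For $k\ge-1$, let $\mathcal N_i(k)$ consist of the $2d+4$ smallest levels $\ell>k$ at which rank $i$ is renewed, or of all such levels if there are fewer. Define
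\[
\mathcal M_{d+1}=\{-1\},\qquad\mathcal M_i=\mathcal M_{i+1}\cup\bigcup_{k\in\mathcal M_{i+1}}\mathcal N_i(k),\quad i=d,\dots,1,
\]
so that ${\rm card}\,\mathcal M_1\le(2d+5)^d$. The {\em code} of $y$ is the following list:
\begin{itemize}
\item the sets $\mathcal N_i(k)$, for $i=1:d$ and $k\in\mathcal M_{i+1}$;
\item the residues of $\lfloor y_j/K^{k-1}\rfloor$ modulo $K^6$, for $k\in\mathcal M_1$ and $j=1:d$;
\item for each level $\ell\ge0$ in $\mathcal M_1$: the permutation $\pi_\ell$, the right derivatives of $\tau_\ell$ at $y_1,\dots,y_d$, and the vector $\gamma_\ell\in\Z^d\cap[-L,L]^d$ of the right partial derivatives of $\sum_{h>\ell}F_h(r,\cdot)$ at $y$.
\end{itemize}
The number $M$ of possible codes is at most a power of $K$ with exponent depending only on $d$. Hence $L,M\le(2\log_2H)^{c_d}$ for some $c_d$.

It remains to prove that two distinct points $y,y'$ with the same code satisfy~\eqref{eq:pot}, possibly after exchanging them. Let $v=y'-y$, and let $\ell^*\in\{0,\dots,m-1\}$ be such that
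\begin{equation}\label{eq:scale}
K^{\ell^*}\le2|v|_\infty<K^{\ell^*+1}.
\end{equation}

\noindent{\sc Step 2} ({\em A rank which is often renewed below $\ell^*$}). We claim that there are $i\in\{0,\dots,d\}$ and $k\in\mathcal M_{i+1}$, with $k\le\ell^*$, such that:
\begin{itemize}
\item[$(\alpha)$] in both schedules, no rank greater than $i$ is renewed in $(k,\ell^*]$;
\item[$(\beta)$] if $i\ge1$, then $\mathcal N_i(k)$ has $2d+4$ elements, all at most $\ell^*$.
\end{itemize}
Indeed, $(i,k)=(d,-1)$ satisfies $(\alpha)$. If a pair satisfies $(\alpha)$ but not $(\beta)$, then, in both schedules, $\mathcal N_i(k)$ contains all the renewals of rank $i$ in $(k,\ell^*]$. We replace $k$ by the largest of these renewals, if there is one, and $i$ by $i-1$. The new pair satisfies $(\alpha)$, and the procedure stops after at most $d$ steps.

For either schedule, $(\alpha)$ gives $b_{k+1}(i')>\ell^*$ for every rank $i'>i$. By Lemma~\ref{lem:opt}$(i)$, the coordinate $\pi_{k+1}(i')$ of the corresponding point is within $K^{k+4}$ of $K^{\ell^*+1}\Z$. Let $I=I_{k+1}(i)$, with $I=\emptyset$ if $i=0$. This set is the same for both schedules: if $i\ge1$, then $I_\ell(i)$ is constant for $\ell\in(k,\ell^*]$ by (F1), and it is determined by the code for $\ell\in\mathcal N_i(k)$. In view of~\eqref{eq:scale}, it follows that
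\begin{equation}\label{eq:small}
|v_j|\le2K^{k+4}\quad\text{for all }j\notin I.
\end{equation}
If $i=0$, then $K^k/2\le|v_j|\le2K^{k+4}$ for some $j$. The integers $\lfloor y_j/K^{k-1}\rfloor$ and $\lfloor y'_j/K^{k-1}\rfloor$ are then distinct and differ by less than $K^6$, which contradicts the equality of the codes. Hence $i\ge1$.

Write $\mathcal N_i(k)=\{\ell_1<\dots<\ell_{2d+4}\}$ and $j_a=\pi_{\ell_a}(i)$. Since $\nu_{\ell_a}(i)$ decreases by one when $a$ increases by one, any $i$ consecutive terms of $(j_a)$ exhaust $I$. Lemma~\ref{lem:opt}$(ii)$ at level $\ell_{a-1}$ gives
\begin{equation}\label{eq:far}
\tau_{\ell_a}(y_{j_a})\ge K^{\ell_{a-1}+2}/2,\quad a=2:2d+4,
\end{equation}
and likewise for $y'$. Choose $j$ with $|v_j|=|v|_\infty$. As $\ell^*\ge k+6$, \eqref{eq:scale} and~\eqref{eq:small} show that $j\in I$. From now on we fix $a\in\{5,\dots,i+4\}$ such that $j_a=j$. Note that $a+i\le2d+4$ and $\ell_{a-1}\ge k+4$.

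\smallskip
\noindent{\sc Step 3} ({\em Moving from $y$ towards $y'$}). Let $u=v/|v|_\infty$ and $t=\tau_{\ell_a}(y_j)$. Let $s$ be the smallest positive number such that $y_j+su_j\in K^{\ell_a}\Z$, and set $x=y+su$. By~\eqref{eq:far} and~\eqref{eq:scale},
\begin{equation}\label{eq:s}
K^{k+6}/2\le t\le s\le K^{\ell_a}<|v|_\infty .
\end{equation}
So $x$ lies strictly between $y$ and $y'$. From $y$ to $x$, each coordinate moves by at most $s$, and those outside $I$ move by at most $2K^{k+4}$.

Let $r$ be the schedule of $y$. Let $\bar r$ coincide with $r$ at the levels above $\ell_{a-1}$ and equal $i-1$ at the other levels. We compare $\sum_hF_h(\bar r,x)$ with $\sum_hF_h(r,y)=\psi(y)$, allowing at each level an error
\[
\mathcal E=4\Lambda^{i-1}s+8\Lambda^dK^{k+4}.
\]

\noindent$\blacktriangleright$ {\em Levels $h>\ell_a$.} Consider a term $\Lambda^{i'}\tau_b(x_{j'})$ of $F_h(r,x)$. It exceeds its linearization at $y$, taken with the right derivative, by at most $2\Lambda^{i'}|x_{j'}-y_{j'}|$. Over the terms with $i'<i$ or $j'\notin I$, these excesses add up to at most $\mathcal E$.

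Suppose now that $i'\ge i$ and $j'\in I$. We claim that there is $a'>a$ with $j'=j_{a'}$ and $b\ge\ell_{a'}$. If $h\le\ell_{2d+4}$, the ranks greater than $i$ carry the coordinates outside $I$. Then $i'=i$, and $(b,j')=(\ell_{a'},j_{a'})$ for some $a'>a$. If $h>\ell_{2d+4}$, then $b>\ell_{2d+4}$, and $j'$ is one of $j_{a+1},\dots,j_{a+i}$. This proves the claim. By~\eqref{eq:far}, $\tau_b(y_{j'})\ge K^{\ell_a+2}/2>s$. Thus $\tau_b$ is concave on a neighbourhood of $[y_{j'}-s,y_{j'}+s]$, and the term does not exceed its linearization. Altogether,
\[
\sum_{h>\ell_a}\big(F_h(\bar r,x)-F_h(r,y)\big)\le s\,\gamma_{\ell_a}\cdot u+(m-\ell_a)\mathcal E .
\]

\noindent$\blacktriangleright$ {\em Levels $\ell_{a-1}<h\le\ell_a$.} The term of rank $i$ drops from $\Lambda^it$ to $0$. Each other term has a lower rank or a coordinate outside $I$. Hence $F_h(\bar r,x)-F_h(r,y)\le-\Lambda^it+\mathcal E$.

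\smallskip
\noindent$\blacktriangleright$ {\em Levels $h\le\ell_{a-1}$.} At these levels $\bar r$ renews no rank $i'\ge i$. By (F1), the term of rank $i$ in $F_h(\bar r,x)$ is still $0$, and the term of rank $i'>i$ is at most $\Lambda^{i'}(A_{k+1}(i')+2K^{k+4})\le3\Lambda^{i'}K^{k+4}$. These terms contribute at most $\mathcal E$ per level. By (F2), all the remaining terms of these levels add up to at most $2\Lambda^{i-1}K^{\ell_{a-1}+2}\le F_{\ell_{a-1}}(r,y)$.

\smallskip
By the choice of $\Lambda$ and $K$ and by~\eqref{eq:s}, $(m+1)\mathcal E\le\Lambda^is/8+K^{k+5}/4\le\Lambda^is/4$. Adding the three groups of levels, we obtain
\begin{equation}\label{eq:slope}
\frac{\psi(y+su)-\psi(y)}s\le\gamma_{\ell_a}\cdot u+\Lambda^i\Big(\frac14-\frac ts\Big).
\end{equation}

\noindent{\sc Step 4} ({\em Conclusion}). Step~3 also applies from $y'$ in the direction $-u$, with the same vector $\gamma_{\ell_a}$. Call $s',t'$ the corresponding numbers. The right derivatives of $\tau_{\ell_a}$ at $y_j$ and $y'_j$ coincide, and the two points move in opposite directions. One of them therefore moves towards a nearest point of $K^{\ell_a}\Z$, that is, $s=t$ or $s'=t'$. Adding the two versions of~\eqref{eq:slope} gives
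\[
\Big(\frac{\psi(y+su)-\psi(y)}s-\frac{\psi(y')-\psi(y)}{|v|_\infty}\Big)+\Big(\frac{\psi(y'-s'u)-\psi(y')}{s'}-\frac{\psi(y)-\psi(y')}{|v|_\infty}\Big)\le-\frac\Lambda2 .
\]
Exchanging $y$ and $y'$ if necessary, the first bracket is at most $-\Lambda/4$. With $\lambda=s/|v|_\infty$, this reads
\[
\psi(x)+\Lambda s/4\le(1-\lambda)\psi(y)+\lambda\psi(y').
\]
Since $|x-y|\le\sqrt d\,s$, $L\le K^5/2\le s$ and $\Lambda/4>5\sqrt d$, inequality~\eqref{eq:pot} follows.\cqfd

\section{Application to the Euler scheme of a martingale diffusion}\label{sec:euler}

Let $T>0$ and $t_k=kT/n$. Let $(Z_k)_{k=1:n}$ be independent centered $\R^q$-valued random vectors, independent of $\bar X_0$, and consider
\[
\bar X_{k+1}=\bar X_k+\sqrt{T/n}\;\vartheta(t_k,\bar X_k)Z_{k+1},\quad k=0:n-1 .
\]
For standard Gaussian $Z_k$, this is the Euler scheme of $dX_t=\vartheta(t,X_t)dW_t$.

\subsection{Approximation rate}

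For these models the pathwise estimate is itself uniform in $n$.

\begin{Pro}\label{pro:euler}
Let $p\ge2$ and $\eta,A>0$. Assume that $\vartheta$ is Borel with $\|\vartheta(t,x)\|\le A(1+|x|)$, and that $\bar X_0$ and the $Z_k$ have $L^{p+\eta}$-norms at most $A$. For all $n,N\ge1$ there is a scheme of size $N$ such that
\[
\Big\|\max_{k=0:n}|\widehat X_k-\bar X_k|\Big\|_p\le C\,N^{-1/d}\log^{\kappa_d}(1+N),
\]
where $C$ depends on $(d,q,p,\eta,A,T)$ but not on $n$ or $N$.
\end{Pro}

\noindent{\bf Proof.} Let $\bar p=p+\eta>2$. By the inequalities of Burkholder and Minkowski, for $k\le k'$,
\[
\Big\|\max_{\ell=k:k'}|\bar X_\ell-\bar X_k|\Big\|_{\bar p}^2\le\frac Cn\sum_{\ell=k}^{k'-1}\big(1+\|\bar X_\ell\|_{\bar p}^2\big).
\]
Gronwall's lemma gives $\max_k\|\bar X_k\|_{\bar p}\le C$, so the right-hand side is at most $C(k'-k)/n$. Given an integer $n'\ge1$, keep only the multiples of $\lceil n/n'\rceil$ and the time $n$. Freezing $\bar X$ between these times changes its path by at most $C(n')^{1/\bar p-1/2}$, for the $L^{\bar p}$-norm of the maximum. This is at most $CN^{-1/d}$ when $n'$ is a suitable power of $N$. Apply Theorem~\ref{thm:main}$(a)$ along the retained times, and keep the states constant in between.\cqfd

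When $\vartheta$ is Lipschitz and the noise is Gaussian, the Euler scheme has strong error $O(n^{-1/2})$. Balancing it against the bound $\sqrt n\,N^{-1/d}$ of~\cite{JP} approximates the diffusion at rate $N^{-1/(2d)}$. Proposition~\ref{pro:euler} with $n\ge N^{2/d}$ gives the rate $N^{-1/d}\log^{\kappa_d}(1+N)$.

\subsection{A lower bound for joint martingale schemes}

The next result applies in particular to the scheme of~\cite{JP}, whatever the choice of its grids.

\begin{Pro}
Let $X_k=W_{k/n}$, where $W$ is a standard $d$-dimensional Brownian motion. Let $(\check X_k)_{k=0:n}$ be a $(\mathcal G_k)$-martingale with at most $N$ values at each time, where $X$ is $(\mathcal G_k)$-adapted and its increments after time $k$ are independent of $\mathcal G_k$. Then, for some $c>0$ depending only on $d$,
\[
\|\check X_n-X_n\|_2\ge c\,\sqrt{n\wedge N^{1/d}}\;N^{-1/d}.
\]
\end{Pro}

\noindent{\bf Proof.} Let $e=\check X-X$, which is a martingale. Let $j=\lceil nN^{-1/d}\rceil$ and $h=j/n\le1$, so that $N^{-1/d}\le h\le2/(n\wedge N^{1/d})$. It suffices to bound $\|e_n\|_2^2$ from below by a multiple of $N^{-2/d}/h$. This is clear if $\|e_n\|_2^2\ge h/2$, so assume the contrary.

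Let $k=n-ij$, where $i$ is an integer with $0\le i<1/(2h)$. Then $k\ge j$ and $k\ge n/2$. The event $E=\{|e_{k-j}|^2\le h\}$ has probability at least $1/2$. On $E$, the conditional density of $X_k+e_{k-j}$ given $\mathcal G_{k-j}$ is at most $2^{d/2+1}$ times the density of $\mathcal N(X_{k-j};2hI_d)$. The expectation of the latter is the density of $\mathcal N(0;(\frac kn+h)I_d)$, which is at most $1$.

Since $e_k-e_{k-j}=\check X_k-(X_k+e_{k-j})$ and $\check X_k$ takes at most $N$ values, we get
\[
\P\big(E\cap\{|e_k-e_{k-j}|\le\rho\}\big)\le2^{d/2+1}N(2\rho)^d .
\]
This is at most $1/4$ for $\rho=N^{-1/d}/32$. Hence $\|e_k-e_{k-j}\|_2^2\ge\rho^2/4$. There are at least $1/(2h)$ such increments and they are orthogonal, so $\|e_n\|_2^2\ge\rho^2/(8h)$.\cqfd

\appendix
\section{Background results}\label{app}

\noindent{\sc Separated sets.} A maximal $\delta$-separated subset of $B(0,T)\subset\R^d$ has at most $(1+2T/\delta)^d$ points, and every point of the ball is at distance less than $\delta$ from it.

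\medskip
\noindent{\sc Zador's theorem}~\cite{GrLu}. If the law of $X\in L^{p+\eta}_{\R^d}$ has a non-zero absolutely continuous part, then $N^{1/d}\inf\|X-\widetilde X\|_p$ has a positive finite limit as $N\to\infty$. The infimum runs over the random vectors $\widetilde X$ with at most $N$ values.

\medskip
\noindent{\sc Existence of equilibria}~\cite{Deb,Gli}. Let $E_1,\dots,E_J$ be non-empty compact convex subsets of Euclidean spaces. For each $j$, let $\Phi_j:E_1\times\dots\times E_J\to\R$ be continuous, and convex in its $j$-th argument. Then there is $(z_1,\dots,z_J)$ such that, for each $j$, $z_j$ minimizes $\Phi_j(z_1,\dots,z_{j-1},\cdot,z_{j+1},\dots,z_J)$ on $E_j$.

\medskip
\noindent{\sc Burkholder's inequality}~\cite{Bur}. For $1<p<\infty$ and an $\R^d$-valued martingale with increments $\delta_k$, the $L^p$-norms of $X_n-X_0$, of $\max_k|X_k-X_0|$ and of $(\sum_k|\delta_k|^2)^{1/2}$ are comparable, with constants depending only on $(d,p)$. Using $\sum_k|\delta_k|^p\le(\sum_k|\delta_k|^2)^{p/2}$ if $p\ge2$, and the reverse Minkowski inequality in $L^{p/2}$ if $p<2$, one deduces
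\begin{equation}\label{eq:Burk}
\sum_k\|\delta_k\|_p^{p\vee2}\le C_{d,p}\,\|X_n\|_p^{p\vee2}.
\end{equation}

\end{document}
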